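\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\one}{\mathbf{1}}

\title[Optimal Couette amplitude for fractional Keller-Segel]{The optimal amplitude for suppression of blow-up in the fractional Keller-Segel system via Couette flow in whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Keller-Segel equation in $\R^d$, $d\ge2$, with diffusion $(-\Delta)^{\alpha/2}$ and a Couette flow of amplitude $A$. For every $\alpha\in(0,2]$ we prove that a non-negative initial function with mass $M$ and supremum $N$ gives a global solution if $MN^{d/\alpha}\le c(A+N)$. For $d\ge3$ this condition is optimal up to the constant: whenever $MN^{d/\alpha}\ge C(A+N)$, some smooth initial function with these norms leads to blow-up. We also find the asymptotic profile of the global solutions and the exact decay rates of all their derivatives. Global existence rests on a bound for the Green's function of the operator containing both the Couette flow and the chemotactic drift. Blow-up is proved with an anisotropic second moment of a convex function of the density.
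\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Keller-Segel equation with fractional diffusion in $\R^d$, $d\ge2$, transported by a Couette flow of amplitude $A\ge0$:
\begin{equation}\label{KS}
\begin{cases}
\partial_tn+Ay\partial_xn+(-\Delta)^{\alpha/2}n+\nabla\cdot\big(n\B(n)\big)=0,\\
n|_{t=0}=n_0\ge0,\qquad X=(x,y,z)\in\R\times\R\times\R^{d-2}.
\end{cases}
\end{equation}
Here $0<\alpha\le2$, the operator $(-\Delta)^{\alpha/2}$ is the Fourier multiplier with symbol $|\Xi|^\alpha$, and
\begin{equation}\label{defB}
\B(n)=\nabla(-\Delta)^{-1}n=-c_d\frac{X}{|X|^d}*n,\qquad c_d=|\mathbb S^{d-1}|^{-1}.
\end{equation}
We ask for which $\alpha$ the flow prevents blow-up, and how large $A$ has to be.

When $A=0$, concentrated solutions blow up in finite time. For $\alpha=2$ this goes back to J\"ager-Luckhaus \cite{JL}. Biler-Karch \cite{BK} gave a moment criterion for $1<\alpha\le2$. For fractional diffusion see also Li-Rodrigo-Zhang \cite{LRZ} in the plane and Biler-Karch-Zienkiewicz \cite{BKZ} for radial solutions.

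Kiselev-Xu \cite{KX} showed that a strong mixing flow on the torus prevents blow-up, and Hopf-Rodrigo \cite{HR} and Shi-Wang \cite{SW} extended this to fractional diffusion. Shear flows with a periodic streamwise variable were treated by Bedrossian-He \cite{BH} and, with fractional diffusion, by Niu-Shi-Wang \cite{NSW}. Such flows do not act on the streamwise average, so a restriction on the mass remains in three dimensions.

In the whole space, Deng-Shi-Wang \cite{DSW} proved that a large Couette flow suppresses blow-up for $d=3$, $\alpha=2$ and any mass. The work closest to ours is that of Deng-Shi-Wang-Wang \cite{DSWW}. For $d=3$, $1<\alpha\le2$ and $n_0\in W^{3,p}\cap L^1$ with $2\le p<\infty$, they obtained global existence for $A\ge A_0(\alpha,n_0)$, with $A_0$ unspecified, together with
\begin{equation}\label{old}
\|\partial^\vartheta n(t)\|_{L^p}\le C(1+t)^{-(\frac3\alpha+1)(1-\frac1p)-\frac{|\vartheta|}\alpha},\qquad|\vartheta|\le3.
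\end{equation}
For $d=\alpha=2$, Chen-Wang-Yang \cite{CWY} gave an explicit sufficient amplitude, of ninth order in an anisotropic Sobolev norm of $n_0$, and raised the problem of finding the optimal one.

We treat the whole range $0<\alpha\le2$ and determine the optimal amplitude, up to a constant factor, in every dimension $d\ge3$. Throughout, $n_0\in L^1\cap L^\infty(\R^d)$ is non-negative and not zero, and
\[
Y=(y,z),\qquad M=\|n_0\|_{L^1},\qquad N=\|n_0\|_{L^\infty},\qquad q=1+\frac d\alpha .
\]
A \emph{solution} on $[0,T)$ is a non-negative distributional solution in $C([0,T);L^1)\cap L^\infty_{\rm loc}([0,T);L^\infty)$. Our results are the following three theorems.

\begin{theorem}\label{thm:global}
Let $d\ge2$ and $\alpha\in(0,2]$. There are positive constants $c_0$ and $C$, depending only on $d$ and $\alpha$, such that if
\begin{equation}\label{cond}
MN^{d/\alpha}\le c_0(A+N),
\end{equation}
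then \eqref{KS} has a unique global solution. It is classical for $t>0$ and satisfies
\begin{equation}\label{sup}
\|n(t)\|_{L^\infty}\le2N\quad(t\ge0),\qquad
\|n(t)\|_{L^\infty}\le\frac{CM}{t^{d/\alpha}(1+At)}\quad\Big(t\ge\frac1{2N}\Big).
\end{equation}
If also $n_0\in W^{m,p}$ with $m\in\mathbb N$ and $2\le p<\infty$, then $n\in C([0,\infty);W^{m,p})$.

The same conclusions hold, with $c_0$ and $C$ depending also on $r$, if \eqref{cond} is replaced by
\begin{equation}\label{condr}
\|n_0\|_{L^r}^r\,N^{q-r}\le c_0A\qquad\text{for some }r\in[1,d)\text{ with }r\le q.
\end{equation}
\end{theorem}

Let $\G(X,t)$ be the Green's function of $\partial_t+Ay\partial_x+(-\Delta)^{\alpha/2}$ with pole at the origin. For a multi-index $\vartheta$, whose first entry $\vartheta_1$ counts the $x$-derivatives, put
\[
\langle\vartheta\rangle=\frac{|\vartheta|}\alpha+\vartheta_1,\qquad\mu_p=\Big(\frac d\alpha+1\Big)\Big(1-\frac1p\Big).
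\]

\begin{theorem}\label{thm:decay}
Let $A>0$ and let $n$ be a solution given by Theorem \ref{thm:global}. For every multi-index $\vartheta$ and every $p\in(1,\infty]$,
\[
\sup_{t\ge1}t^{\mu_p+\langle\vartheta\rangle}\|\partial^\vartheta n(t)\|_{L^p}<\infty,\qquad
\lim_{t\to\infty}t^{\mu_p+\langle\vartheta\rangle}\big\|\partial^\vartheta\big(n(t)-M\G(t)\big)\big\|_{L^p}=0.
\]
The rate is exact: $\liminf_{t\to\infty}t^{\mu_p+\langle\vartheta\rangle}\|\partial^\vartheta n(t)\|_{L^p}>0$.
\end{theorem}

\begin{theorem}\label{thm:blow}
Let $d\ge3$ and $\alpha\in(0,2]$. There are constants $C_0$ and $C_1$, depending only on $d$ and $\alpha$, with the following properties.
\begin{enumerate}
\item Suppose that $\ell_x^2=M^{-1}\int x^2n_0\,dX$ and $\ell_Y^2=M^{-1}\int|Y|^2n_0\,dX$ are finite and
\begin{equation}\label{crit}
M\ge C_0\,\ell_Y^{\,d-1-\alpha}\big(\ell_x+\ell_Y+A\ell_Y^{1+\alpha}\big).
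\end{equation}
Then the solution of \eqref{KS} blows up in finite time.
\item For any $M,N>0$ and $A\ge0$ with $MN^{d/\alpha}\ge C_1(A+N)$, there is a non-negative $n_0\in C_c^\infty(\R^d)$ with mass $M$ and maximum $N$ whose solution blows up in finite time.
\end{enumerate}
\end{theorem}

\begin{remark}
For $d\ge3$ and $MN^{d/\alpha-1}\ge2C_1$, the amplitude needed to make all solutions with initial norms $M,N$ global is therefore comparable to $MN^{d/\alpha}$. Since $W^{3,p}(\R^3)\subset L^\infty$ for $p\ge2$, Theorems \ref{thm:global} and \ref{thm:decay} contain the theorem of \cite{DSWW}. They also improve \eqref{old} by a factor $t^{-1}$ for each $x$-derivative.
\end{remark}

\begin{remark}
If $\alpha>d/(d-1)$, one may take $r=q$ in \eqref{condr}, and $N$ drops out. For the classical three-dimensional equation the condition is then $\int n_0^{5/2}\,dX\le c_0A$. We do not know whether $r=q$ is admissible for smaller $\alpha$. We do not claim that \eqref{cond} is optimal when $d=2$.
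\end{remark}

In \cite{DSWW} the chemotactic term is a source in Duhamel's formula. This requires $\alpha>1$, because $\|\nabla\G(t)\|_{L^1}\sim t^{-1/\alpha}$ must be integrable at $t=0$. A second obstacle appears near the threshold: when $N=1$, condition \eqref{cond} allows $\|\B(n_0)\|_{L^\infty}$ to be of order $A^{1/d}$. We therefore keep $\B(n)$ inside the linear operator, and show that the resulting Green's function still gains the factor $(1+A)^{-1}$ in unit time.

The reason is that two particles at different heights $y$ pass each other quickly. We measure this with an interaction functional, in the spirit of Bony \cite{Bo} and of the interaction Morawetz estimate \cite{CKSTT}. The positive term in its derivative dominates the kernel of the $y$-component of $\B$, and this is the only component that the shear cannot absorb directly. The estimate thus closes on itself, and a variant of Nash's argument \cite{Na} turns it into a pointwise bound. (For Nash's method in non-local kinetic equations, see \cite{AN}.)

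The blow-up examples are long tubes parallel to the flow. The moment method of \cite{BK} uses convex weights growing like $|X|^\gamma$ with $1<\gamma<\alpha$, which are unavailable for $\alpha\le1$. We use instead a second moment of $n-1+e^{-n}$. This function is close to $n$ where the density is high, and quadratic in $n$ on the tails.

Section \ref{sec2} collects the analytic tools. Section \ref{sec3} contains the estimates of the two Green's functions. Theorems \ref{thm:global} and \ref{thm:decay} are proved in Section \ref{sec4}, and Theorem \ref{thm:blow} in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, $\Lambda=(-\Delta)^{1/2}$, and $\Xi=(\xi,\eta,\zeta)$ for the variable dual to $X$. In double integrals a prime denotes evaluation at $X'$. Unless stated otherwise, constants depend only on $d$, $\alpha$ and the exponents involved.

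With $b=Ay\,e_1+\B(n)$ we have $\nabla\cdot b=-n$, and \eqref{KS} reads
\begin{equation}\label{nondiv}
\partial_tn+b\cdot\nabla n+\Lambda^\alpha n=n^2.
\end{equation}
Since $b$ grows at most linearly, the integrations by parts below are justified by a cut-off at $|X|\sim R$ with $R\to\infty$. For $\ell>0$ the equation is invariant under
\begin{equation}\label{scale}
n\mapsto\ell^\alpha n(\ell X,\ell^\alpha t),\qquad A\mapsto\ell^\alpha A,
\end{equation}
and so are \eqref{cond}, \eqref{sup}, \eqref{condr} and \eqref{crit}.

For $\alpha<2$ we have $\Lambda^\alpha f(X)=c_{d,\alpha}\,\mathrm{p.v.}\!\int(f(X)-f(X+h))|h|^{-d-\alpha}dh$. Let $\mathcal L$ be the part of this integral over $|h|\le1$, and let $J=c_{d,\alpha}|X|^{-d-\alpha}\one_{|X|>1}$. For $\alpha=2$ put $\mathcal L=-\Delta$ and $J=0$. In both cases
\begin{equation}\label{split}
\Lambda^\alpha f=\mathcal Lf+\|J\|_1f-J*f.
\end{equation}
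For convex $\Phi$, the tangent line inequality gives, as in \cite{CC},
\begin{equation}\label{convex}
\Phi'(f)\Lambda^\alpha f\ge\Lambda^\alpha\Phi(f),\qquad\Phi'(f)\mathcal Lf\ge\mathcal L\Phi(f).
\end{equation}

The first lemma lists known inequalities.

\begin{lemma}[\cite{St,Ni,Ju}]\label{lem:known}
The following hold.
\begin{enumerate}
\item $\|\B(f)\|_\infty\le C\|f\|_r^{r/d}\|f\|_\infty^{1-r/d}$ for $1\le r<d$.
\item $\|\nabla\B(f)\|_p\le C(d)\,p\,\|f\|_p$ for $2\le p<\infty$.
\item $\|\nabla^jf\|_s\le C\|f\|_a^{1-j/m}\|\nabla^mf\|_p^{j/m}$ if $0\le j\le m$, $1<a,p\le\infty$ and $\frac1s=(1-\frac jm)\frac1a+\frac j{mp}$.
\item $\int|f|^{p-2}f\,\Lambda^\alpha f\ge\frac2p\|\Lambda^{\alpha/2}|f|^{p/2}\|_2^2$ for $2\le p<\infty$.
\end{enumerate}
\end{lemma}

The second lemma is used for blow-up. It shows that the attraction transverse to the flow controls all local averages. Let $\chi_\rho=\rho^{-d}\one_{|X|\le\rho}$.

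\begin{lemma}\label{lem:coer}
Let $d\ge3$ and $0\le f\in L^1\cap L^\infty$. For every $\rho>0$,
\[
\|\chi_\rho*f\|_2^2\le\frac C{\rho^2}\iint\frac{|Y-Y'|^2}{|X-X'|^d}\,ff'\,dX\,dX'.
\]
\end{lemma}

\begin{proof}
By scaling we may take $\rho=1$. Let $\Gamma$ be the Newtonian potential and $k=-Y\cdot\nabla_Y\Gamma=c_d|Y|^2|X|^{-d}\ge0$. Since $\widehat\Gamma=|\Xi|^{-2}$,
\[
\widehat k=\sum_{j=2}^d\partial_{\Xi_j}\frac{\Xi_j}{|\Xi|^2}=\frac{(d-3)|\Xi|^2+2\xi^2}{|\Xi|^4}\ge0.
\]
The function $k_1=k*(\pi^{-d/2}e^{-|X|^2})$ is continuous and strictly positive, so $\chi_1*\chi_1\le Ck_1$. Also $\widehat{k_1}\le\widehat k$. By Parseval's formula,
\[
\|\chi_1*f\|_2^2\le C\int f\,(k_1*f)\le C\int f\,(k*f).\qedhere
\]
\end{proof}

\section{The estimates of Green's functions}\label{sec3}

\subsection{$L^p$ estimates without the chemotactic drift}
As in \cite[Lemma 3.1]{DSWW}, the solution of $\partial_tu+Ay\partial_xu+\Lambda^\alpha u=0$ with $u(0)=f$ is
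\begin{equation}\label{semi}
S(t)f(X)=\int\G(x-x'-Aty',Y-Y',t)f(X')\,dX',
\end{equation}
where
\[
\widehat\G(\Xi,t)=\exp\Big(-\int_0^t|(\xi,\eta+As\xi,\zeta)|^\alpha ds\Big).
\]
The operator $S(t)$ commutes with $\partial_x$ and $\partial_z$, while
\begin{equation}\label{comm}
\partial_yS(t)=S(t)(\partial_y-At\partial_x),\qquad S(t)\partial_y=(\partial_y+At\partial_x)S(t).
\end{equation}

For $d=3$, the upper bound below is proved in \cite{DSWW} when $p\ge2$, and for all $p$ when $\alpha>1$ and $|\vartheta|\in\{1,2\}$. To reach all cases we remove the long jumps, a device from the theory of L\'evy processes (see \cite{SSW}).

\begin{lemma}\label{lem:G}
For $\alpha\in(0,2]$, $1\le p\le\infty$, $t>0$ and every $\vartheta$, the norm $\|\partial^\vartheta\G(t)\|_p$ is bounded above and below by constant multiples of
\[
t^{-\frac d\alpha(1-\frac1p)-\frac{|\vartheta|}\alpha}(1+At)^{-(1-\frac1p)-\vartheta_1}.
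\]
\end{lemma}

\begin{proof}
Put $\kappa=(1+At)^{-1}$. Then $\G(X,t)=\kappa t^{-d/\alpha}g_\kappa(\kappa t^{-1/\alpha}x,t^{-1/\alpha}Y)$, where
\[
\widehat{g_\kappa}=e^{-\psi_\kappa},\qquad\psi_\kappa(\Xi)=\int_0^1|R_s\Xi|^\alpha ds,\qquad R_s\Xi=(\kappa\xi,\ \eta+(1-\kappa)s\xi,\ \zeta).
\]
It suffices to bound $\|\partial^\vartheta g_\kappa\|_p$ above and below uniformly in $\kappa\in[0,1]$. The function $\psi_\kappa(\Xi)$ is continuous and positive on $[0,1]\times\mathbb S^{d-1}$, so $c|\Xi|^\alpha\le\psi_\kappa(\Xi)\le C|\Xi|^\alpha$. The lower bound follows by pairing $\partial^\vartheta g_\kappa$ with $\partial^\vartheta e^{-|X|^2}$ and using Parseval's formula.

For the upper bound, split $\psi_\kappa=\psi^0+\psi^1$ according to \eqref{split}. The symbol of $\mathcal L$ is smooth, and its derivatives of order at least two are bounded. The same is true of $\psi^0$, uniformly in $\kappa$, and $\psi^0\ge c|\Xi|^\alpha-2\|J\|_1$. Hence $e^{-\psi^0}$ lies in a bounded subset of the Schwartz class. Next, $\psi^1(\Xi)=\int(1-\cos(h\cdot\Xi))\,d\mathfrak m(h)$ for a finite symmetric positive measure $\mathfrak m$. Thus $e^{-\psi^1}$ is the Fourier transform of the probability measure $e^{-\mathfrak m(\R^d)}\sum_k\mathfrak m^{*k}/k!$. Convolution with this measure does not increase $L^p$ norms, and the upper bound follows.
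\end{proof}

For $A>0$, Lemma \ref{lem:G}, \eqref{comm} and Young's inequality give, with $C$ depending on $A$,
\begin{equation}\label{Sest}
\begin{aligned}
\|\partial^\vartheta S(t)f\|_p&\le Ct^{-\langle\vartheta\rangle}\min\{\|f\|_p,\ t^{-\mu_p}\|f\|_1\},\\
\|\partial^\vartheta S(t)\nabla\cdot F\|_p&\le Ct^{-\langle\vartheta\rangle-1/\alpha}\min\{\|F\|_p,\ t^{-\mu_p}\|F\|_1\}.
\end{aligned}
\end{equation}

\subsection{The interaction estimate}
In the rest of this section, $n$ is a solution on the time interval $[1,2]$ with
\begin{equation}\label{stand}
0\le n\le1,\qquad n\in C([1,2];L^1\cap H^m)\quad\text{for all }m.
\end{equation}
We regard $\B=\B(n)=(\B_1,\dots,\B_d)$ and $b$ as given, and consider the linear equations
\begin{equation}\label{lin}
\partial_tf+\nabla\cdot(bf)\pm\Lambda^\alpha f=0.
\end{equation}
The \emph{forward} equation has the sign $+$ and data at $t=1$. The \emph{backward} equation has the sign $-$ and data at $t=2$.

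All spatial derivatives of $b$ of positive order are bounded. By the standard vanishing viscosity argument, both problems are well posed in $\bigcap_mW^{m,1}$ and in $L^2$, and they preserve positivity and the integral. Their solution operators therefore extend to contractions of $L^1$. A non-negative $L^1$ solution of either problem will be called a \emph{density}. Its mass $\|f\|_1$ is constant in time. We denote the forward solution operator by $U(t)$. Then $n(t)=U(t)n(1)$, and the maximum principle gives
\begin{equation}\label{Uinf}
\|U(t)f\|_\infty\le e\|f\|_\infty.
\end{equation}
Define
\[
\mathcal K=\sup\Big\{\int_1^2\!\!\int|\B_2|f\,dX\,dt:\ f\text{ is a density of mass }1\Big\},\qquad
\Theta_\delta(X)=\frac{|y|}{|X|^d}\one_{|y|\ge\delta}.
\]
The number $\mathcal K$ is finite because $\B$ is bounded.

\begin{lemma}\label{lem:inter}
Let $\delta>0$ satisfy $A\delta\ge8\sup_{[1,2]}\|\B\|_\infty$. For any two densities $f$ and $g$,
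\[
A\int_1^2\!\!\int f\,(\Theta_\delta*g)\,dX\,dt\le C\delta^{1-d}\big(1+\delta^{-\alpha}+\mathcal K\delta^{-1}\big)\|f\|_1\|g\|_1.
\]
\end{lemma}

\begin{proof}
By homogeneity and approximation in $L^1$, we may assume that $f$ and $g$ have mass one and data in $C_c^\infty$. Let $\theta$ be smooth, odd and non-decreasing, with $\theta=0$ on $[0,\frac12]$ and $\theta=1$ on $[1,\infty)$. Set
\[
\phi(X)=\theta(y/\delta)\int_0^x(s^2+y^2)^{-d/2}ds.
\]
This function does not depend on $z$. When $\delta=1$, it is bounded together with all its derivatives, because $d\ge2$ and $|y|\ge\frac12$ on its support. By scaling,
\[
|\phi|\le C\delta^{1-d},\qquad|\partial_y\phi|\le C\delta^{-d},\qquad|\Lambda^\alpha\phi|\le C\delta^{1-d-\alpha}.
\]
Moreover $y\partial_x\phi=|y||\partial_x\phi|\ge\Theta_\delta$. From \eqref{lin},
\[
\frac d{dt}\iint\phi\,fg'=\iint\Big[\big(A(y-y')+\B_1-\B_1'\big)\partial_x\phi+(\B_2-\B_2')\partial_y\phi+\iota\Lambda^\alpha\phi\Big]fg',
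\]
where $\iota\in\{-2,0,2\}$, and $\phi$ and its derivatives are evaluated at $X-X'$. On the support of $\phi$ we have $|\B_1-\B_1'|\le A\delta/4\le A|y-y'|/2$. So the first term in the bracket is at least $\frac A2\Theta_\delta(X-X')$.

Now integrate over $[1,2]$. The boundary terms are at most $C\delta^{1-d}$. The second term contributes at most $C\mathcal K\delta^{-d}$, and the third at most $C\delta^{1-d-\alpha}$.
\end{proof}

Fix $r\in[1,d)$. We shall assume that
\begin{equation}\label{small}
\int(n(1)-\lambda)_+\,dX\le\varepsilon(1+A)\lambda^{1-r}\qquad\text{for }0<\lambda\le1.
\end{equation}
For $r=1$ this says that the mass is at most $\varepsilon(1+A)$.

\begin{lemma}\label{lem:K}
There is $\varepsilon=\varepsilon(d,\alpha,r)>0$ such that \eqref{small} and $A\ge1$ imply $\sup_{[1,2]}\|\B\|_\infty\le A^{1/2}/8$ and $\mathcal K\le C$.
\end{lemma}

\begin{proof}
Write $n=\sum_{j\ge0}n^{(j)}$, where
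\[
n^{(j)}(t)=U(t)\big[(n(1)-2^{-j-1})_+-(n(1)-2^{-j})_+\big].
\]
Each $n^{(j)}$ is a density. By \eqref{Uinf} and \eqref{small}, $\|n^{(j)}\|_\infty\le C2^{-j}$ and $\|n^{(j)}\|_1\le C\varepsilon A2^{j(r-1)}$. For small $\varepsilon$, Lemma \ref{lem:known}(1) gives
\[
\|\B\|_\infty\le C(\varepsilon A)^{1/d}\sum_{j\ge0}2^{j(r/d-1)}\le A^{1/2}/8.
\]
In particular, Lemma \ref{lem:inter} applies for all $\delta\ge A^{-1/2}$.

The integral of $|y||X|^{-d}$ in $(x,z)$ is a finite constant, independent of $y\ne0$. So \eqref{defB} yields, for any $\delta_j>0$,
\[
|\B_2|\le C\sum_{j\ge0}\big(\delta_j\|n^{(j)}\|_\infty+\Theta_{\delta_j}*n^{(j)}\big).
\]
Take $\delta_j=2^{jr/d}\ge1$, integrate against a density of mass one, and use Lemma \ref{lem:inter}. We obtain
\[
\mathcal K\le C\sum_{j\ge0}\Big(2^{-j}\delta_j+\varepsilon2^{j(r-1)}\delta_j^{1-d}(1+\mathcal K)\Big)
=C\big(1+\varepsilon(1+\mathcal K)\big)\sum_{j\ge0}2^{j(r/d-1)}.
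\]
For small $\varepsilon$ the term containing $\mathcal K$ is absorbed by the left side.
\end{proof}

\subsection{$L^\infty$ estimate with the chemotactic drift}
The main result of this section says that the kernel of $U(2)$ obeys the same upper bound as $\|\G(1)\|_\infty$.

\begin{proposition}\label{prop:U}
Let $A\ge0$. Assume \eqref{stand} and \eqref{small}, with $\varepsilon$ as in Lemma \ref{lem:K}. Then
\[
\|U(2)f\|_\infty\le\frac C{1+A}\|f\|_1\qquad\text{for all }f\in L^1.
\]
\end{proposition}

\begin{proof}
Let $f$ be a density of mass one with data in $C_c^\infty$. For $0<\delta\le1$, let $P_\delta$ be the uniform probability density on $\{|X|\le2\delta,\ |y|\ge\delta\}$. We claim that
\begin{equation}\label{low}
\int_1^2\!\!\int f\,(P_\delta*f)\,dX\,dt\le\frac{C\delta^{-d-2}}{1+A}.
\end{equation}
If $A\delta^2\le1$, this follows from $P_\delta\le C\delta^{-d}$. Otherwise $A>1$ and $\delta>A^{-1/2}$. Then \eqref{low} follows from $P_\delta\le C\delta^{-1}\Theta_\delta$ and Lemmas \ref{lem:inter} and \ref{lem:K}.

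Since $P_\delta$ is even, $1-\widehat{P_\delta}(\Xi)\le C\min\{1,\delta^2|\Xi|^2\}\le C\delta^\alpha|\Xi|^\alpha$. Hence
\begin{equation}\label{nash}
\|f\|_2^2\le C\delta^\alpha\|\Lambda^{\alpha/2}f\|_2^2+\int f\,(P_\delta*f).
\end{equation}
Suppose that $f$ is a forward density. Then
\[
\frac d{dt}\|f\|_2^2+2\|\Lambda^{\alpha/2}f\|_2^2=\int nf^2\le\|f\|_2^2.
\]
For $1\le s<t\le2$ this gives $(t-s)\|f(t)\|_2^2\le e\int_s^t\|f\|_2^2$ and $\int_s^t\|\Lambda^{\alpha/2}f\|_2^2\le e\|f(s)\|_2^2$. Integrating \eqref{nash} over $[s,t]$ and using \eqref{low}, we find a constant $C_2\ge1$ with
\[
(t-s)\|f(t)\|_2^2\le C_2\delta^\alpha\|f(s)\|_2^2+\frac{C\delta^{-d-2}}{1+A}.
\]
Let $t_k=1+2^{-k-1}$ for $k\ge0$, and $\nu=1+(d+2)/\alpha$. Take $t=t_k$, $s=t_{k+1}$, and choose $\delta$ by $C_2\delta^\alpha=2^{-\nu-1}(t-s)$. Then
\[
\|f(t_k)\|_2^2\le2^{-\nu-1}\|f(t_{k+1})\|_2^2+\frac{C2^{\nu k}}{1+A}.
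\]
The norms $\|f(t_k)\|_2$ are bounded in $k$, so iteration yields $\|f(\frac32)\|_2^2\le C/(1+A)$. For a backward density the same argument applies with time reversed, the term $\int nf^2$ being replaced by $-\int nf^2$.

Finally, let $f$ be a forward and $g$ a backward density, both of mass one with data in $C_c^\infty$. Then $\frac d{dt}\int fg=\int nfg\le\int fg$. Therefore
\[
\int f(2)g(2)\le e^{1/2}\|f(\tfrac32)\|_2\|g(\tfrac32)\|_2\le\frac C{1+A}.
\]
Since $f(1)$ and $g(2)$ are arbitrary, the proposition follows by duality and approximation.
\end{proof}

\section{Global existence and large time behavior}\label{sec4}

We begin with the local theory. The methods are standard: the truncations $(n-\lambda)_+$ come from \cite{JL}, and uniqueness is Yudovich's argument as used in \cite{BRB}. We include the estimates because the range $\alpha\le1$ is needed.

\begin{theorem}\label{thm:local}
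Let $d\ge2$, $\alpha\in(0,2]$ and $A\ge0$. Problem \eqref{KS} has a unique maximal solution on an interval $[0,T_*)$. If $T_*<\infty$, then $\|n(t)\|_\infty\to\infty$ as $t\to T_*$. The mass is conserved, and for $\lambda>0$ and $t<T_*$,
\begin{equation}\label{level}
\int(n(t)-\lambda)_+\le(1+\lambda t)\int\Big(n_0-\frac\lambda{1+\lambda t}\Big)_+.
\end{equation}
In particular, $T_*\ge1/N$ and $\|n(t)\|_\infty\le N/(1-Nt)$ for $t<1/N$. For every $m$ we have $n\in C((0,T_*);H^m)$ and
\begin{equation}\label{smooth}
\|n(t)\|_{H^m}\le C_m(1+t^{-m/\alpha}),
\end{equation}
where $C_m$ depends on $A$, $M$ and an upper bound for $n$ on $[0,t]$, but not otherwise on $t$. If $n_0\in W^{m,p}$ with $2\le p<\infty$, then $n\in C([0,T_*);W^{m,p})$.
\end{theorem}

\begin{proof}
\textbf{Step 1. A priori estimates.} Let $n$ be a smooth solution. Put $\lambda(s)=\lambda/(1+\lambda(t-s))$, so that $\frac d{ds}\lambda(s)=\lambda(s)^2$. By \eqref{nondiv} and \eqref{convex},
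\[
\frac d{ds}\int(n-\lambda(s))_+\le\int_{n>\lambda(s)}\big(n^2-\lambda(s)^2\big)-\int n(n-\lambda(s))_+=\lambda(s)\int(n-\lambda(s))_+.
\]
This gives \eqref{level}. The choice $\lambda=N/(1-Nt)$ gives the bound on $\|n(t)\|_\infty$.

Let $m\ge1$, $2\le p<\infty$ and $a=4d/\alpha$. For $|\vartheta|=m$,
\[
(\partial_t+b\cdot\nabla+\Lambda^\alpha)\partial^\vartheta n=-A\vartheta_2\partial^{\vartheta+e_1-e_2}n+\mathcal R,\qquad
|\mathcal R|+n|\partial^\vartheta n|\le C\sum_{j=0}^m|\nabla^{j+1}\B(n)||\nabla^{m-j}n|.
\]
By Lemma \ref{lem:known}(2),(3), the last sum has norm at most $C\|n\|_a\|\nabla^mn\|_p$ in $L^s$, where $\frac1s=\frac1a+\frac1p$. Set $v_\vartheta=|\partial^\vartheta n|^{p/2}$ if $p>2$ and $v_\vartheta=\partial^\vartheta n$ if $p=2$, and let
\[
\mathcal Y=\sum_{|\vartheta|=m}\|v_\vartheta\|_2^2,\qquad\mathcal D=\sum_{|\vartheta|=m}\|\Lambda^{\alpha/2}v_\vartheta\|_2^2.
\]
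Write $|\partial^\vartheta n|^{p-1}=|v_\vartheta|\,|v_\vartheta|^{1-2/p}$. H\"older's inequality and the embedding $H^{\alpha/2}\subset L^{2a/(a-2)}$ give
\[
\int\big(|\mathcal R|+n|\partial^\vartheta n|\big)|\partial^\vartheta n|^{p-1}\le C\|n\|_a\mathcal Y^{1/2}(\mathcal Y+\mathcal D)^{1/2}.
\]
With Lemma \ref{lem:known}(4) and Young's inequality, we conclude that
\begin{equation}\label{energy}
\frac{d\mathcal Y}{dt}+\mathcal D\le C(1+A+\|n\|_a^2)\mathcal Y.
\end{equation}
For $p=2$, interpolation gives $\mathcal D\ge c\|n\|_2^{-\alpha/m}\mathcal Y^{1+\alpha/(2m)}$. Then \eqref{smooth} follows by ODE comparison.

\textbf{Step 2. Existence.} Mollify $n_0$ and add $-\epsilon\Delta n$ to the left side of \eqref{KS}. The new linear solution operator gains one derivative in $W^{m,1}$ at the cost $C_\epsilon t^{-1/2}$ for $t\le1$. The contraction principle in $W^{m,1}$, $m>d$, gives a smooth local solution, which is non-negative by the maximum principle. Step 1 applies to it uniformly in $\epsilon$. The $H^k$ bounds control $\B(n)$ in $W^{m,\infty}$, and hence $n$ in $W^{m,1}$, so the solution extends to $[0,1/N)$.

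By \eqref{smooth}, a subsequence converges locally uniformly for $t>0$ to a distributional solution that obeys the same bounds. Testing with cut-offs shows that its mass is constant. It is weakly continuous at $t=0$, and $\frac d{dt}\|n\|_2^2\le\|n\|_\infty\|n\|_2^2$ gives $\limsup_{t\to0}\|n(t)\|_2\le\|n_0\|_2$. So it is continuous in $L^2$, and then in $L^1$ by conservation of mass. In the same way, \eqref{energy} and uniform convexity give continuity in $W^{m,p}$ if $n_0\in W^{m,p}$. Restarting the construction gives a maximal solution with $T_*-t\ge1/\|n(t)\|_\infty$.

\textbf{Step 3. Uniqueness.} Let $n$ and $\bar n$ be solutions with the same data, and let $W=\B(n-\bar n)$. On compact time intervals $W$ is bounded in $L^\infty$. It is also bounded in $L^2$, by Duhamel's formula and \eqref{comm}, because $n\B(n)$ and $\bar n\B(\bar n)$ are. The $\dot H^{-1}$ energy estimate for $n-\bar n=-\nabla\cdot W$ reads
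\[
\frac d{dt}\|W\|_2^2\le A\|W\|_2^2+2\int\bar n|W|^2-2\int(\nabla\cdot W)\,\B(n)\cdot W.
\]
As $W$ is a gradient, integration by parts bounds the last term by $C\int|\nabla\B(n)||W|^2$. Lemma \ref{lem:known}(2) then gives $\frac d{dt}\|W\|_2^2\le Cp\|W\|_2^{2-2/p}$ for all $p\ge2$, where $C$ depends on the solutions but not on $p$. Thus $\|W(t)\|_2^2\le(Ct)^p$. Letting $p\to\infty$ gives $W=0$ for $t<1/C$, and we iterate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Take $r=1$ if \eqref{cond} is assumed. Since $d/\alpha\ge1$ and $r\le q$, either hypothesis implies the scale-invariant condition
\begin{equation}\label{hyp}
\|n_0\|_r^r\,\lambda^{q-r}\le c_0(A+\lambda)\qquad\text{for }0<\lambda\le N.
\end{equation}
Suppose that $1/(2N)\le T<T_*$ and that
\begin{equation}\label{boot}
t\|n(t)\|_\infty\le1\qquad\text{for }0<t\le T.
\end{equation}
We claim that, if $c_0$ is small,
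\begin{equation}\label{improve}
T\|n(T)\|_\infty\le\frac34,\qquad\|n(T)\|_\infty\le\frac{CM}{T^{d/\alpha}(1+AT)}.
\end{equation}

By \eqref{scale} we may assume $T=2$. Then \eqref{stand} holds and $N\ge\frac14$. Taking $\lambda=\frac14$ in \eqref{hyp} gives $\|n_0\|_r^r\le Cc_0(1+A)$. By \eqref{level}, for $0<\lambda\le1$,
\[
\int(n(1)-\lambda)_+\le2\int(n_0-\lambda/2)_+\le2^r\lambda^{1-r}\|n_0\|_r^r\le Cc_0(1+A)\lambda^{1-r}.
\]
So \eqref{small} holds for small $c_0$, and Proposition \ref{prop:U} gives the second bound in \eqref{improve}. For the first, write $n(1)=\min\{n(1),\frac1{12}\}+(n(1)-\frac1{12})_+$. By \eqref{Uinf} and Proposition \ref{prop:U},
\[
\|n(2)\|_\infty\le\frac e{12}+\frac C{1+A}\int\Big(n(1)-\frac1{12}\Big)_+\le\frac e{12}+Cc_0\le\frac38.
\]
This proves the claim.

The function $t\|n(t)\|_\infty$ is continuous on $(0,T_*)$, and it is less than $1$ for $t<1/(2N)$ by Theorem \ref{thm:local}. By \eqref{improve} it never reaches $1$. Hence \eqref{boot} holds for every $T<T_*$. Together with the bound $N/(1-Nt)$, this gives $\|n(t)\|_\infty\le2N$ on $[0,T_*)$, so $T_*=\infty$. The remaining statements follow from \eqref{improve} and Theorem \ref{thm:local}.
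\end{proof}

We turn to the derivatives. For $\alpha\le1$ Duhamel's formula loses regularity, so we improve the decay rates of derivatives of all orders simultaneously.

\begin{proof}[Proof of Theorem \ref{thm:decay}]
In this proof constants may depend on $A$, $n_0$, $p$ and $\vartheta$. For $\sigma=(\sigma_1,\sigma_2)\in[0,\infty]^2$ define
\[
\omega_\sigma(\vartheta)=\min\Big\{\sigma_1,\Big(1+\frac1\alpha\Big)\vartheta_1\Big\}+\min\Big\{\sigma_2,\frac{|\vartheta|-\vartheta_1}\alpha\Big\}.
\]
This function of $\vartheta$ is non-decreasing and subadditive, and $\omega_\sigma(\vartheta)\le\omega_{(\infty,\infty)}(\vartheta)=\langle\vartheta\rangle$. Let $\mathcal P(\sigma)$ be the statement
\[
\|\partial^\vartheta n(t)\|_p\le Ct^{-\mu_p-\omega_\sigma(\vartheta)+1/8}\qquad\text{for all }\vartheta,\ \ 1<p\le\infty,\ \ t\ge1.
\]

\textbf{Step 1. $\mathcal P(0,0)$ holds.} For $t\ge1$, \eqref{sup} and conservation of mass give $\|n(t)\|_a\le Ct^{-\mu_a}$ for $1\le a\le\infty$, and \eqref{smooth} gives $\|\nabla^mn(t)\|_\infty\le C_m$. Apply Lemma \ref{lem:known}(3) with $m$ large and $a=p(1-|\vartheta|/m)>1$. We get $\|\partial^\vartheta n(t)\|_p\le Ct^{-\mu_p+q|\vartheta|/m}$, which suffices.

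\textbf{Step 2. Improvement.} Assume $\mathcal P(\sigma)$, where $\sigma_2=0$ or $\sigma_1=\infty$. Let $F=n\B(n)$. Lemma \ref{lem:known}(1) with $r=\frac32$ gives $\|\partial^\vartheta\B(n)\|_\infty\le Ct^{-\mu_d-\omega_\sigma(\vartheta)+1/8}$. Since $\mu_d\ge1$, Leibniz' rule yields
\[
\|\partial^\vartheta F(t)\|_p\le Ct^{-\mu_p-\omega_\sigma(\vartheta)-3/4}.
\]
We claim that, for $t\ge2$ and $0<\tau\le t/2$,
\begin{equation}\label{piece}
\|\partial^\vartheta S(\tau)\nabla\cdot F(t-\tau)\|_p\le C\min\{1,\tau^{-1/\alpha}\}\,t^{-\mu_p-\omega_\sigma(\vartheta)-3/4}.
\end{equation}
By \eqref{comm}, $\partial^\vartheta S(\tau)$ is a linear combination of the operators $\tau^jS(\tau)\partial^{\vartheta+j(e_1-e_2)}$ with $0\le j\le\vartheta_2$.

If $\sigma_1=\infty$, then $\omega_\sigma(\vartheta+j(e_1-e_2))\ge\omega_\sigma(\vartheta)+j$, which compensates for $\tau^j$. We put the divergence on $F$ when $\tau\le1$, and use the second line of \eqref{Sest} when $\tau>1$. This gives \eqref{piece}.

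If $\sigma_2=0$, then $\omega_\sigma(\vartheta+j(e_1-e_2))\ge\omega_\sigma(\vartheta)$, and the same argument works for $\tau\le1$. For $\tau>1$ we put only $\partial_x^{\vartheta_1}$ on $F$, and use \eqref{Sest} for the other derivatives. This again gives \eqref{piece}.

Since $1/\alpha\ge1/2$, integration of \eqref{piece} yields
\begin{equation}\label{late}
\int_{t/2}^t\|\partial^\vartheta S(t-s)\nabla\cdot F(s)\|_p\,ds\le Ct^{-\mu_p-\omega_\sigma(\vartheta)-1/4}.
\end{equation}
Duhamel's formula on $[t/2,t]$ and \eqref{Sest} now give
\begin{equation}\label{gain}
\|\partial^\vartheta n(t)\|_p\le Ct^{-\mu_p}\big(t^{-\langle\vartheta\rangle}+t^{-\omega_\sigma(\vartheta)-1/4}\big).
\end{equation}
Thus $\mathcal P(\sigma_1,0)$ implies $\mathcal P(\sigma_1+\frac14,0)$. For a fixed $\vartheta$, the value $\omega_\sigma(\vartheta)$ is constant for large $\sigma_1$, so $\mathcal P(\infty,0)$ holds. Likewise $\mathcal P(\infty,\sigma_2)$ implies $\mathcal P(\infty,\sigma_2+\frac14)$, so $\mathcal P(\infty,\infty)$ holds. Now \eqref{gain} with $\sigma=(\infty,\infty)$ is the required upper bound.

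\textbf{Step 3. The profile.} We have $\|F(s)\|_1\le M\|\B(n(s))\|_\infty\le C(1+s)^{-1}$. Use \eqref{Sest} on $[0,t/2]$ and \eqref{late} on $[t/2,t]$. For $t\ge2$ this gives
\[
t^{\mu_p+\langle\vartheta\rangle}\|\partial^\vartheta(n(t)-S(t)n_0)\|_p\le C\big(t^{-1/\alpha}\log t+t^{-1/4}\big).
\]
By \eqref{semi}, Lemma \ref{lem:G} and the mean value theorem,
\[
t^{\mu_p+\langle\vartheta\rangle}\|\partial^\vartheta(S(t)n_0-M\G(t))\|_p\le C\int\min\{1,t^{-1/\alpha}|X'|\}\,n_0(X')\,dX'.
\]
Both right sides tend to zero. The lower bound in Lemma \ref{lem:G} then shows that the rate is exact.
\end{proof}

\section{Blow-up below the threshold}\label{sec5}

In this section $d\ge3$. Fix $L\ge\max\{1,A\}$ and put
\[
\widetilde X=(x/L,Y),\qquad\varrho=|\widetilde X|,\qquad w=1+\varrho.
\]
Constants do not depend on $L$ or $A$. Note that $|w-w'|\le|\widetilde X-\widetilde X'|\le|X-X'|$. We split the solution as $n=\beta+\gamma$, where
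\[
\beta=n-1+e^{-n},\qquad\gamma=1-e^{-n}.
\]
As functions of $n$, $\beta$ is convex with derivative $\gamma$, and $\gamma$ is concave. Hence
\begin{equation}\label{bg}
0\le\gamma\le1,\qquad\gamma^2\le n\gamma\le2\beta,\qquad n(n\gamma-\beta)\le n\gamma\le2\beta.
\end{equation}
Define
\[
\mathcal E[f]=\iint\frac{|\widetilde X-\widetilde X'|^2}{|X-X'|^d}ff',\qquad E(t)=\mathcal E[\beta(t)],\qquad I(t)=\int\varrho^2\beta,\qquad Q=M+I.
\]

We assume $\int|X|^2n_0<\infty$, and first check that $I$ is locally bounded on $[0,T_*)$. Let $\langle X\rangle=(1+|X|^2)^{1/2}$ and $u=\langle X\rangle/(1+\epsilon\langle X\rangle)$. This weight is bounded and $1$-Lipschitz, and $\langle X\rangle|\nabla u|\le u$. For $\alpha<2$, the identity $(n-n')(u^2n-u'^2n')=(un-u'n')^2-(u-u')^2nn'$ gives
\[
-\int u^2n\,\Lambda^\alpha n\le C\iint|X-X'|^{2-d-\alpha}nn'\le CM(M+\|n\|_\infty).
\]
For $\alpha=2$ the left side is at most $\|n\|_2^2$. So on compact time intervals $\frac d{dt}\|un\|_2^2\le C'(1+\|un\|_2^2)$, where $C'$ depends on $A$ and on the solution but not on $\epsilon$. Let $\epsilon\to0$ and use $\beta\le n^2/2$.

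By \eqref{bg}, $\|w\gamma\|_2^2\le2\int w^2\beta\le4Q$. Since $w\ge1+|Y|$ and $Y$ has at least two components, $\|\chi_\rho*w^{-2}\|_\infty\le C\rho^{-2}\log(2+\rho)$. The Cauchy-Schwarz inequality then gives $\|\chi_\rho*\gamma\|_2^2\le C\rho^{-2}\log(2+\rho)\,Q$. Together with Lemma \ref{lem:coer} for $\beta$, this yields
\begin{equation}\label{avg}
\|\chi_{2^k}*n\|_2\le C\sqrt k\,2^{-k}(E+Q)^{1/2},\qquad k\ge1.
\end{equation}

\begin{lemma}\label{lem:virial}
For $0\le t\le1$ with $t<T_*$,
\[
I(t)+\int_0^tE\,ds\le C\big(I(0)+Mt\big).
\]
\end{lemma}

\begin{proof}
Multiply \eqref{nondiv} by $\gamma$. By \eqref{split}, \eqref{convex} and \eqref{bg},
\[
\partial_t\beta+\nabla\cdot(b\beta)+\mathcal L\beta\le2\beta+\gamma\,(J*n).
\]
We test with $\varrho^2$, which is allowed after a cut-off because $I$ is locally bounded. We have $|\mathcal L\varrho^2|\le C$ and $|Ay\partial_x\varrho^2|\le(A/L)\varrho^2\le\varrho^2$. Symmetrization gives $\int\beta\,\B(\beta)\cdot\nabla\varrho^2=-c_dE$. Thus, in the time-integrated sense,
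\begin{equation}\label{vir}
\frac{dI}{dt}+c_dE\le CQ+I_1+I_2,\qquad I_1=\int\varrho^2\gamma\,(J*n),\qquad I_2=\int\beta\,\B(\gamma)\cdot\nabla\varrho^2.
\end{equation}

\textbf{The estimate of $I_1$.} We have $I_1\le\iint w^2\gamma\,J(X-X')(\beta'+\gamma')$. The region $w\le2w'$ contributes at most
\[
4\|J\|_1\int w^2\beta+2\|J\|_1\|w\gamma\|_2^2\le CQ.
\]
In the region $w>2w'$ we have $w\le2|X-X'|$. Since $|X|J\le C\sum_{k\ge1}2^{k(1-\alpha)}\chi_{2^k}$, \eqref{avg} bounds its contribution by
\[
C\|w\gamma\|_2\sum_{k\ge1}2^{k(1-\alpha)}\|\chi_{2^k}*n\|_2\le CQ^{1/2}(E+Q)^{1/2}\sum_{k\ge1}\sqrt k\,2^{-k\alpha}.
\]
Hence $I_1\le CQ+C(EQ)^{1/2}$.

\textbf{The estimate of $I_2$.} By \eqref{defB},
\[
I_2=2c_d\iint\frac{\widetilde X\cdot(\widetilde X'-\widetilde X)}{|X-X'|^d}\,\beta(X)\gamma(X').
\]
The region $|X-X'|\le\varrho$ contributes at most $CI$, since $\gamma\le1$. Elsewhere we use
\[
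\widetilde X\cdot(\widetilde X'-\widetilde X)\le\varrho(\varrho'-\varrho)\le\varrho\varrho'\one_{\varrho'>\varrho}.
\]
Decompose according to $2^j\le\varrho<2^{j+1}$ and $2^{j+k-1}<|X-X'|\le2^{j+k}$, with $j\in\mathbb Z$ and $k\ge1$. On such a piece only $2^j<\varrho'\le2^{j+k+1}$ matters. Put
\[
\beta_j=\beta\one_{2^j\le\varrho<2^{j+1}},\qquad g_{j,k}=\varrho\gamma\one_{2^j<\varrho\le2^{j+k+1}}.
\]
The kernel of $\mathcal E$ is non-negative, so $\sum_j\mathcal E[\beta_j]\le E$. Also $\sum_j\|g_{j,k}\|_2^2\le2(k+1)I$ by \eqref{bg}. Lemma \ref{lem:coer} and the Cauchy-Schwarz inequality give
\begin{align*}
I_2&\le CI+C\sum_{k\ge1}\sum_{j}2^j\|\chi_{2^{j+k}}*\beta_j\|_2\|g_{j,k}\|_2\\
&\le CI+C\sum_{k\ge1}2^{-k}\sum_j\mathcal E[\beta_j]^{1/2}\|g_{j,k}\|_2\le CI+C(EI)^{1/2}.
\end{align*}

Inserting both estimates in \eqref{vir}, we get $\frac{dI}{dt}+\frac{c_d}2E\le C(M+I)$. Gronwall's inequality finishes the proof.
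\end{proof}

The integral of $\beta$ is not conserved, so we must also show that the mass stays in the tube $\Omega=\{\varrho\le2\}$. Fix $\varphi_0\in C_c^\infty(\R^d)$ with $\one_{|X|\le1}\le\varphi_0\le\one_{|X|\le2}$, and let $\varphi(X)=\varphi_0(\widetilde X)$.

\begin{lemma}\label{lem:mass}
For $0<t<T_*$, we have $\big|\frac d{dt}\int\varphi n\big|\le C(E+Q)$.
\end{lemma}

\begin{proof}
Since $|Ay\partial_x\varphi|+|\Lambda^\alpha\varphi|\le C$, the linear terms contribute at most $CM$. It remains to estimate
\[
\int\big(\beta\B(\beta)+\gamma\B(\beta)+n\B(\gamma)\big)\cdot\nabla\varphi.
\]
We have $\nabla\varphi(X)\cdot(X-X')=(\nabla\varphi_0)(\widetilde X)\cdot(\widetilde X-\widetilde X')$. After symmetrization, the first term is therefore at most $CE$ in absolute value. For $X\in\Omega$ we have $|\widetilde X-\widetilde X'|\le2w'$, and so
\[
\frac{|\nabla\varphi(X)\cdot(X-X')|}{|X-X'|^d}\le C\frac{\one_{|X-X'|\le1}}{|X-X'|^{d-1}}+C\one_\Omega(X)\,w'\sum_{k\ge1}\chi_{2^k}(X-X').
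\]
In the other two terms the first kernel contributes at most $CM$, since $\gamma\le1$. The second kernel contributes at most
\[
C\sum_{k\ge1}\Big(\|\chi_{2^k}*\one_\Omega\|_\infty\int w\beta+\|\chi_{2^k}*n\|_2\|w\gamma\|_2\Big).
\]
As $\Omega\subset\{|Y|\le2\}$, we have $\|\chi_{2^k}*\one_\Omega\|_\infty\le C2^{k(1-d)}$. By \eqref{avg} the sum is at most $C(E+Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blow}]
(1) Let $\tau\in(0,1)$ be a small constant, to be fixed in terms of $d$ and $\alpha$. By \eqref{scale} we may assume $\ell_Y^2=\tau/2$. Take $L=1+A+\ell_x/\ell_Y$. Then
\[
I(0)\le\int\varrho^2n_0\le\tau M,\qquad\int\varphi n_0\ge(1-\tau)M,
\]
and \eqref{crit} implies $M\ge c(\tau)C_0L$ with $c(\tau)>0$.

Suppose that $T_*>\tau$. Lemma \ref{lem:virial} gives
\begin{equation}\label{upper}
\int_0^\tau(E+Q)\,dt\le C\tau M.
\end{equation}
By Lemma \ref{lem:mass}, we can fix $\tau$ so small that $\int\varphi n\ge M/2$ on $[0,\tau]$. Since $\gamma\le1$ and $|\Omega|\le CL$, for large $C_0$ we get
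\[
\int_\Omega\beta\ge\frac M2-CL\ge\frac M4\qquad\text{on }[0,\tau].
\]
The function $\chi_1*(\beta\one_\Omega)$ is supported in $\{\varrho\le3\}$, a set of measure at most $CL$. By the Cauchy-Schwarz inequality and Lemma \ref{lem:coer},
\[
M^2\le CL\|\chi_1*\beta\|_2^2\le CLE\qquad\text{on }[0,\tau].
\]
With \eqref{upper} this gives $M\le CL$, which is false if $C_0$ is large. Hence $T_*\le\tau$.

(2) Fix a non-negative $\psi\in C_c^\infty(\R^d)$ with $\|\psi\|_1=\|\psi\|_\infty=1$. For $K\ge1$ put
\[
h=(K/N)^{1/\alpha},\qquad l=\frac M{Nh^{d-1}},\qquad n_0(X)=N\psi(x/l,Y/h).
\]
This function has mass $M$ and maximum $N$, and $\ell_x$, $\ell_Y$ are fixed multiples of $l$, $h$. The right side of \eqref{crit} is at most
\[
C_3\big(lh^{d-1-\alpha}+h^{d-\alpha}+Ah^d\big)\le\frac{C_3}KM+C_3K^{d/\alpha}N^{-d/\alpha}(N+A),
\]
with $C_3=C_3(d,\alpha)\ge1$. Choose $K=2C_3$ and $C_1=2C_3K^{d/\alpha}$. If $MN^{d/\alpha}\ge C_1(A+N)$, then \eqref{crit} holds, and the solution blows up by part (1).
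\end{proof}

\end{document}
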